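\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\newcommand{\tW}{\widetilde W}
\newcommand{\hM}{\widehat M}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{hnote}{Historical Note}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Wild free subgroups and virtual fibering in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a closed $5$-manifold, covered by $\R^5$ and with special word-hyperbolic fundamental group, no finite cover of which fibers over the circle. The obstruction is a wildly embedded free subgroup. It rules out every virtual map onto $\Z$ with finitely presented kernel, and it does so in all dimensions $n \geq 5$.
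\end{abstract}

\maketitle

\section{The Fibrations}

\subsection{}
A fibration over the circle describes a manifold by means of one hypersurface and one homeomorphism. In dimension three, negative curvature guarantees such a description after passing to a finite cover. We recall the definition and what is known about higher dimensions.

\begin{defn}
A closed connected manifold $M$ \emph{virtually fibers} if some finite cover of $M$ is a fiber bundle over $S^1$.
\end{defn}

The fiber may be taken connected. A subgroup of finite index in $\pi_1 M$ then maps onto $\Z$ with finitely presented kernel.

\begin{exmp}
By geometrization and Agol's theorem~\cite{agol}, every closed aspherical $3$-manifold with word-hyperbolic fundamental group virtually fibers. The main step is to show that the group is virtually \emph{special}, in the sense of Haglund and Wise~\cite{hw}.
\end{exmp}

\begin{exmp}
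Avramidi, Okun, and Schreve~\cite{aos} found closed aspherical $7$-manifolds with special word-hyperbolic groups which do not virtually fiber. Li, Ma, and Zheng~\cite{lmz} extended this to every odd dimension at least seven. The obstruction is linear growth of mod $p$ homology in finite covers. As explained in~\cite[\S1.4]{lmz}, the method does not reach dimension five, because it rests on an embedding theorem which requires codimension three.
\end{exmp}

\begin{exmp} \label{e:dj}
For $n \geq 5$, there are closed aspherical $n$-manifolds with word-hyperbolic groups whose universal covers are not simply connected at infinity~\cite{dj, cd}. These cannot virtually fiber (take the trivial subgroup in Corollary~\ref{c:tame}). Here the failure is due to an exotic universal cover, a phenomenon absent both in dimension three and in Riemannian negative curvature.
\end{exmp}

\subsection{}
This leaves the following question. \emph{Does a closed $5$-manifold virtually fiber if it is covered by $\R^5$ and its fundamental group is special and word-hyperbolic?} We show in Theorem~\ref{t:main} that it need not.

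Our obstruction comes from fundamental groups of complements. A finitely generated free subgroup of a fiber is always tame, in the sense that loops far from it can be contracted without touching it (\S\ref{s:tame}). We embed a free group $F$ so that the subgroups of $F$ acting cocompactly on sufficiently branched subtrees are wild, while compact sets remain tame. A count of edges finds such a subgroup in the kernel of every virtual homomorphism to $\Z$.

\begin{hnote}
Hyperbolic $5$-manifolds which do fiber were first found by Italiano, Martelli, and Migliorini~\cite{imm}. Their examples have cusps.
\end{hnote}

\section{The Tame Subgroups} \label{s:tame}

\subsection{} \label{ss:bounded}
A \emph{model} for a finitely presented group $G$ is a simply connected simplicial complex $X$ on which $G$ acts freely with compact quotient. For $H \leq G$, a subset of $X$ is \emph{$H$-bounded} if it lies in $HC$ for some compact $C$.

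Let $H \leq K \leq G$. A $K$-equivariant map to $X$ from a free cocompact $K$-complex is proper, so images and preimages of $H$-bounded sets are $H$-bounded. In particular, given finitely many $K$-orbits of paths or discs in $X$, those which meet a fixed $H$-bounded set have $H$-bounded union.

\begin{defn}
The subgroup $H$ is \emph{tame} in $G$ if every $H$-bounded set $A$ lies in an $H$-bounded set $A'$ such that all loops in $X - A'$ are null-homotopic in $X - A$. Otherwise $H$ is \emph{wild}. Asking only that the loops be null-homologous defines a \emph{homologically tame} subgroup.
\end{defn}

\begin{lem} \label{l:model}
Neither property depends on the model.
\end{lem}

\begin{proof}
After enlarging $A$ and $A'$ by the simplices which meet them, we need only consider edge loops and fillings in the $2$-skeleton. Given two models, there are equivariant maps $u: X_1^{(2)} \to X_2^{(2)}$ and $v: X_2^{(2)} \to X_1^{(2)}$, and an equivariant homotopy from the inclusion of $X_1^{(1)}$ to the restriction of $vu$. Suppose the property holds in $X_2$, and let $A \subset X_1$ be $H$-bounded. If an edge loop $\gamma$ avoids a large enough $H$-bounded set, then $\gamma$ is homotopic to $vu\gamma$ outside $A$, and $u\gamma$ has a filling in $X_2^{(2)} - v^{-1}(A)$. Apply $v$ to this filling.
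\end{proof}

\subsection{}
In a manifold, the homological property is automatic for free subgroups. This is an instance of the coarse Alexander duality of Kapovich and Kleiner~\cite{kk}.

\begin{prop} \label{p:homol}
Let $M$ be a closed aspherical PL manifold of dimension $n \geq 4$. Every finitely generated free subgroup $H$ of $\pi_1 M$ is homologically tame.
\end{prop}

\begin{proof}
Use the model $\tM$. We may assume that $A$ is an $H$-invariant subcomplex with compact quotient. Let $H$ act freely and cocompactly on a tree $T$. Since $T$ and $\tM$ are contractible, there are equivariant maps $A \to T \to \tM$ whose composite is equivariantly homotopic to the inclusion. Let $A'$ be an $H$-invariant, $H$-bounded subcomplex containing the images of $T$ and of this homotopy. All these maps are proper, so the restriction $H^{n-2}_c(A') \to H^{n-2}_c(A)$ factors through $H^{n-2}_c(T) = 0$. The natural isomorphisms
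$$H_1(\tM - A) \cong H_2(\tM, \tM - A) \cong H^{n-2}_c(A)$$
now show that $H_1(\tM - A') \to H_1(\tM - A)$ is zero.
\end{proof}

\subsection{}
Inside a fiber, homology controls homotopy. The following is a relative form of Jackson's theorem on extensions which are simply connected at infinity~\cite{jac}.

\begin{prop} \label{p:fiber}
Let $G \to \Z$ be surjective with finitely presented kernel $K$. If $H \leq K$ is homologically tame in $G$, then it is tame in $G$.
\end{prop}

\begin{proof}
Write $G = K \rtimes \Z$, and realize the monodromy by a PL self-map of a finite complex with fundamental group $K$. Take as model the universal cover $X$ of the (simplicial) mapping torus. It is a bi-infinite chain of mapping cylinders of maps between simply connected complexes, and it has a $K$-invariant height function $f: X \to \R$. For every closed interval $I$ with integer or infinite endpoints, $f^{-1}(I)$ is a simply connected subcomplex. It is $K$-cocompact when $I$ is bounded.

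Let $A$ be $H$-bounded, and choose an integer $a > 0$ with $A \subset f^{-1}(-a,a)$. Put
$$S = f^{-1}[-a,a], \qquad U_+ = f^{-1}[a,\infty), \qquad U_- = f^{-1}(-\infty,-a].$$
For each vertex $x$ of $S$, choose paths $\alpha_x^\pm$ in $S$ from $x$ to $f^{-1}(\pm a)$, using the constant path if $x$ is already there. For each edge $xy$ of $S$, choose homotopies, fixing endpoints, from $(\alpha_x^\pm)^{-1} \cdot xy \cdot \alpha_y^\pm$ to paths in $f^{-1}(\pm a)$. Make all these choices $K$-equivariantly. Call a vertex or an edge \emph{good} if its paths or homotopies miss $A$. By \S\ref{ss:bounded}, there is a closed $H$-bounded set $A_1 \supset A$ containing every simplex of $S$ that has a vertex or an edge which is not good.

For a good vertex $x$, let $\theta(x)$ be the homotopy class of $(\alpha_x^-)^{-1} \alpha_x^+$ among paths in $X - A$ that begin in $U_-$ and end in $U_+$. The two ends of a good edge have the same class. Hence $\theta$ is constant on the vertices of each component of $S - A_1$.

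Consider an edge path in $S - A_1$. If it is closed, or has both ends in $U_+$, or has both ends in $U_-$, our homotopies push it into $U_+$ or $U_-$ while missing $A$. If it runs from $x \in U_-$ to $U_+$, they show that it represents $\theta(x)$. Since $U_+$ and $U_-$ are simply connected, an edge loop in $X - A_1$ is therefore null-homotopic in $X - A$ whenever $\theta$ takes a single value on its vertices in $S$. It remains to find an $H$-bounded set $A' \supset A_1$ such that all vertices of $S - A'$ lie in one component of $S - A_1$.

Choose an $H$-bounded $A_2 \supset A_1$ so that loops outside $A_2$ are null-homologous outside $A_1$. Choose an integer $b > a$ with $A_2 \subset f^{-1}(-b,b)$, and prolong the paths $\alpha_x^\pm$ equivariantly, inside $U_\pm$, until they reach $f^{-1}(\pm b)$. There is an $H$-bounded $A' \supset A_2$ such that the prolonged paths miss $A_2$ when $x \notin A'$.

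Let $x$ and $y$ be vertices of $S - A'$. Their four prolonged paths, joined up in the two levels $f^{-1}(\pm b)$, form a loop outside $A_2$. Let $S_x$ be the component of $x$ in $S - A_1$. The map $X - A_1 \to \R/2a\Z$ which equals $f$ on $S_x$ and equals $a$ elsewhere is continuous. If $y \notin S_x$, it has degree $\pm 1$ on our loop, contrary to the choice of $A_2$.
\end{proof}

\begin{cor} \label{c:tame}
Let $M$ be a closed aspherical PL manifold of dimension at least four. Suppose a subgroup of finite index in $\pi_1 M$ maps onto $\Z$ with finitely presented kernel $K$. Then every finitely generated free subgroup of $K$ is tame in $\pi_1 M$.
\end{cor}

\begin{proof}
The complex $\tM$ is a model both for $\pi_1 M$ and for its subgroups of finite index. Apply Propositions~\ref{p:homol} and~\ref{p:fiber} to the corresponding finite cover.
\end{proof}

\section{The Tree}

\subsection{}
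Let $F$ be the free group of rank three and $\T$ its Cayley tree, which has valence six. An oriented edge $e$ has five \emph{followers} $e_1, \ldots, e_5$, namely the oriented edges which continue $e$ without backtracking. Number them $F$-equivariantly.

\begin{defn}
The group $R$ has a generator $x_e$ for each oriented edge $e$ of $\T$, and relations
\begin{equation} \label{e:rel}
x_e = \prod_{1 \leq i < j \leq 5} [x_{e_i}, x_{e_j}],
\end{equation}
where the product is in lexicographic order. No relation is imposed between the two orientations of an edge.
\end{defn}

Thus $x_e$ can survive in a quotient of $R$ only if at least two of its followers do.

\begin{hnote}
Relations expressing a meridian through commutators of smaller meridians are familiar from wild Cantor sets, notably Bing's~\cite{bing}, and from Cannon's gropes~\cite{can}. The feature needed here is redundancy: \emph{any} two of the five followers will do.
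\end{hnote}

\begin{lem} \label{l:cofinite}
Any set containing all but finitely many of the $x_e$ normally generates $R$.
\end{lem}

\begin{proof}
In the quotient, only finitely many $x_e$ are nontrivial. A sequence of successive followers never repeats an edge. So if some $x_e$ is nontrivial, there is one whose followers are all trivial. This contradicts~\eqref{e:rel}.
\end{proof}

\begin{defn}
A nonempty subtree $T \subset \T$ is \emph{thick} if each of its vertices has valence at least three in $T$.
\end{defn}

\begin{lem} \label{l:rho}
For every thick subtree $T$, there are a group $R_T$ and a nontrivial homomorphism $\rho: R \to R_T$ such that $\rho(x_e) = 1$ unless $e$ ends at a vertex of $T$.
\end{lem}

\begin{proof}
For an edge $e$ ending in $T$, let $w_e$ be the right side of~\eqref{e:rel} with all letters deleted whose edges are not in $T$. There are at least two followers of $e$ in $T$. Deleting all but two of them turns $w_e$ into a single commutator, so $w_e$ is a nontrivial word.

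Fix a root in $T$. Let $\Phi_m$ be the free group on the letters $x_e$, where $e \subset T$ points away from the root and ends at distance $m$ from it. The map $\Phi_m \to \Phi_{m+1}$ given by $x_e \mapsto w_e$ is injective, since the $w_e$ are nontrivial words in disjoint sets of letters. Let $R_T$ be the union of the $\Phi_m$. For the outward edges of $T$, put $\rho(x_e) = x_e \neq 1$.

Every other edge $e$ ending in $T$ points toward the root. Its word $w_e$ involves outward edges and at most one inward edge, which is closer to the root. We may therefore define $\rho(x_e) = \rho(w_e)$ by induction on distance. Send all remaining generators to $1$.

If $e$ ends in $T$, its followers not in $T$ end outside $T$, and~\eqref{e:rel} holds by construction. If $e$ ends outside $T$, at most one of its followers ends in $T$, so both sides of~\eqref{e:rel} map to $1$.
\end{proof}

\subsection{}
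No homomorphism to $\Z$ can avoid the thick subtrees.

\begin{lem} \label{l:count}
Let $F' \leq F$ have finite index, and let $\phi: F' \to \Z$ be a homomorphism. Some finitely generated subgroup $H \leq \ker \phi$ acts cocompactly on a thick subtree of $\T$.
\end{lem}

\begin{proof}
We claim that $\Gamma = \T/\ker\phi$ has a finite subgraph with more than twice as many edges as vertices. If $\phi = 0$, take $\Gamma$ itself. Otherwise an infinite cyclic group acts freely on $\Gamma$, with $m = [F:F']$ orbits of vertices and $3m$ orbits of edges. Take $k$ consecutive translates of a set of representatives for the vertices. These $km$ vertices span at least $3m(k-c)$ edges, where $c$ does not depend on $k$. This proves the claim for large $k$.

Choose such a subgraph $\Gamma_0$ with the fewest vertices. It is connected. It has no vertex of valence at most two, since deleting one would preserve the inequality. Any component $T$ of the preimage of $\Gamma_0$ in $\T$ is therefore thick. Its stabilizer in $\ker \phi$ is a copy $H$ of $\pi_1 \Gamma_0$, and $T/H = \Gamma_0$.
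\end{proof}

\section{The Manifolds}

\subsection{}
From now on, fix $n \geq 5$. We first realize $R$ on the boundary of a contractible manifold with an action of $F$. The method is an equivariant version of Newman's~\cite{new}, who took the complement of an acyclic $2$-complex in a sphere.

For each oriented edge $e$, attach to $\T$ a loop $x_e$ at the initial vertex of $e$. Attach a $2$-cell for each relation~\eqref{e:rel}, joining its letters by paths in $\T$. The result is a locally finite complex $\J$ with $\pi_1 \J = R$, on which $F$ acts freely and cocompactly.

\begin{prop} \label{p:N}
There is a compact aspherical PL $n$-manifold $N$ with $\pi_1 N = F$ such that $\partial \tN$ is connected and admits an $F$-equivariant map $\kappa: \partial \tN \to \J$ which is an isomorphism on fundamental groups.
\end{prop}

\begin{proof}
Let $W$ be the double of the orientable $n$-dimensional handlebody whose spine is the rose $\T/F$. Then $\pi_1 W = F$. The complement of the rose in $W$ deformation retracts to the second handlebody, so $\tW - \T$ is contractible.

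Retract $J = \J/F$ onto the rose by sending the loops $x_e$ to the vertex. Since $n \geq 5$, general position turns this map into an embedding $J \subset W$, fixed on the rose. The preimage of $J$ in $\tW$ is $\J$. Let $V$ be a regular neighborhood of $J$, and let $N$ be the closure of $W - V$.

Since $\J$ has codimension at least three, $\tW - \J$ is simply connected. Commutators have exponent sum zero, so the coboundary in the pair $(\J, \T)$ matches each loop $x_e$ with its own $2$-cell. By duality,
$$H_i(\tW - \T, \, \tW - \J) \cong H_c^{n-i}(\J, \T) = 0$$
for all $i$. Thus $\tW - \J$ is contractible, and $N$ is aspherical with fundamental group $F$.

Finally, $V - J$ deformation retracts to $\partial N$. By general position again, $\partial N$ is connected and the composite $\partial N \to V \to J$ is an isomorphism on fundamental groups. Its lift is $\kappa$.
\end{proof}

\subsection{} \label{ss:close}
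We close up $N$ by the hyperbolic reflection group trick of Avramidi, Okun, and Schreve. It combines Davis's reflection trick with the strict hyperbolization of Charney and Davis~\cite{cd}. We use it in the following form.

\begin{thm} \textup{\cite{aos}} \label{t:aos}
Let $N$ be a compact aspherical PL $n$-manifold with connected boundary $L$. There is a finite connected piecewise hyperbolic, locally $\mathrm{CAT}(-1)$ simplicial complex $Q$ with the following properties.

\textup{1.} A nonempty set of vertices, called singular, have links PL homeomorphic to $L$. Away from them, $Q$ is a PL $n$-manifold.

\textup{2.} Replacing a small cone neighborhood of each singular vertex by a copy of $N$ gives a closed aspherical PL manifold $M$, in which each copy is $\pi_1$-injective.

\textup{3.} If $\pi_1 N$ is word-hyperbolic and virtually special, then so is $\pi_1 M$.
\end{thm}

Apply this to the manifold of Proposition~\ref{p:N}. Since $F$ is free, $G = \pi_1 M$ is word-hyperbolic and virtually special.

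\begin{nota}
Let $Z$ be the universal cover of $Q$. Removing the open cone neighborhoods of its singular vertices leaves a manifold $Z^\circ$, whose cells are truncated simplices and their faces. It has a boundary component $L_v \cong L$ for each singular vertex $v$. Filling these with copies of $N$ gives a cover $\hM$ of $M$. Let $q: \tM \to \hM$ be the universal covering, and put $E = q^{-1}(Z^\circ)$.
\end{nota}

The space $\tM$ is obtained from $E$ by attaching copies of $\tN$. These are simply connected and have connected boundary. Hence $E$ is connected, and by van Kampen's theorem
\begin{equation} \label{e:vk}
\text{$\pi_1 E$ is normally generated by the loops in $\partial E$.}
\end{equation}
Fix one copy $\tN \subset \tM$, and identify $F$ with its stabilizer in $G$. Note that $F$ consists of deck transformations of $q$.

\begin{lem} \label{l:retract}
There is a retraction $r: \tM - \operatorname{int} \tN \to \partial \tN$.
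\end{lem}

\begin{proof}
Cone off each component of $\partial E$. This gives a branched cover $Y$ of $Q$, which is simply connected by~\eqref{e:vk}. It is piecewise hyperbolic with finitely many shapes of simplices, and its vertex links are covers of vertex links of $Q$. Such a cover is locally $\mathrm{CAT}(1)$ and has no closed geodesic shorter than $2\pi$, so it is $\mathrm{CAT}(1)$. Therefore $Y$ is $\mathrm{CAT}(-1)$; see~\cite[II.5.2, II.5.4]{bh}.

Let $y$ be the cone point over $\partial \tN$. Map every other copy of $\tN$ to the corresponding cone, by collapsing the complement of a collar. Then project along geodesics toward $y$ onto the base $\partial \tN$ of its cone.
\end{proof}

\section{The Universal Cover}

\subsection{}
We show that the $2$-skeleton of $Z^\circ$ can be pushed off any compact set. The argument adapts the Morse theory of the distance function, as in Brady, McCammond, and Meier~\cite{bmm}. It uses the following result of Davis and Januszkiewicz~\cite[\S3b]{dj}: in a closed piecewise spherical $\mathrm{CAT}(1)$ PL manifold, a closed metric ball of radius less than $\pi$ is a topological ball bounded by the metric sphere.

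\begin{lem} \label{l:link}
Let $\Lambda$ be such a manifold, and let $B$ be the open ball of radius $\pi/2$ about a point $\xi$. The union $\Lambda^+$ of the simplices disjoint from $B$ is a deformation retract of $\Lambda - \xi$.
\end{lem}

\begin{proof}
By the result just quoted, $\Lambda - \xi$ deformation retracts to $\Lambda - B$. If a simplex $s$ meets $B$, then $s \cap B$ is convex and contains an interior point of $s$. Radial projection from this point deforms $s - B$ onto $\partial s - B$. Do this for all such simplices, in order of decreasing dimension.
\end{proof}

\begin{prop} \label{p:push}
For every compact $C \subset Z^\circ$, there is a homotopy $h_t: Z^\circ \to Z^\circ$, starting at the identity and stationary outside a compact set, such that $h_1$ maps the $2$-skeleton into $Z^\circ - C$.
\end{prop}

\begin{proof}
Having subdivided $Q$ at the outset, we may assume that no two singular vertices are adjacent, and that some nonsingular vertex $o \in Z$ is adjacent to none of them. Simplices of $Z$ are convex, so each has a unique point nearest to $o$. Call a simplex \emph{critical} if this point is interior to it. List the critical simplices as $\tau_0 = o, \tau_1, \tau_2, \ldots$ in order of nondecreasing distance from $o$. Let $Z_j$ consist of the simplices which contain none of $\tau_0, \ldots, \tau_{j-1}$. A simplex lies in $Z_j$ but not in $Z_{j+1}$ exactly when its nearest point is interior to $\tau_j$.

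Let $j \geq 1$ and $\tau = \tau_j$. The geodesic to $o$ from the nearest point of $\tau$ is perpendicular to $\tau$, so it defines a point $\xi$ in the link $\Lambda$ of $\tau$. By convexity and the first variation formula, a simplex containing $\tau$ has the same nearest point if and only if all its directions make an angle at least $\pi/2$ with $\xi$. So the link of $\tau$ in $Z_j$ is $\Lambda^+$, and
$$Z_j = Z_{j+1} \cup_{\partial \tau * \Lambda^+} (\tau * \Lambda^+).$$

Let $Z_j^\circ$ be the union of $Z_j \cap Z^\circ$ with the boundary components $L_v$ for $v \in Z_j$. We claim that each pair $(Z_j^\circ, Z_{j+1}^\circ)$ is $2$-connected. There are three cases.

1. If $j = 0$, the two spaces differ by an $n$-cell.

2. If $\tau$ is a singular vertex $v$, then $Z_j^\circ$ is obtained from $Z_{j+1}^\circ$ by attaching the mapping cylinder of $\Lambda^+ \subset L_v$ along $\Lambda^+$. By Lemma~\ref{l:link}, the pair $(L_v, \Lambda^+)$ is $(n-2)$-connected.

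3. Otherwise $\Lambda$ is a sphere, and $\Lambda^+$ is contractible by Lemma~\ref{l:link}. We attach the truncation of $\tau * \Lambda^+$ along the union of the truncation of $\partial \tau * \Lambda^+$ and the corners $(\tau * \Lambda^+) \cap L_v$. Each nonempty corner is the link of $v$ in $\tau * \Lambda^+$, which is a cone since $\tau \neq v$. Collapsing each corner to a point changes neither homotopy type, and gives the pair of contractible spaces $(\tau * \Lambda^+, \partial \tau * \Lambda^+)$. So the inclusion of $Z_{j+1}^\circ$ is a homotopy equivalence.

It follows that $(Z^\circ, Z_j^\circ)$ is $2$-connected for every $j$. It has finitely many relative cells, and $Z_j^\circ$ misses $C$ when $j$ is large. Deform the $2$-skeleton into $Z_j^\circ$, keeping $Z_j^\circ$ fixed, and extend the homotopy to $Z^\circ$.
\end{proof}

\begin{rem}
The homotopy lifts to $\tilde h_t : E \to E$, starting at the identity. Its tracks have uniformly bounded diameter in a $G$-invariant path metric on $\tM$, since $h_t$ is stationary outside a compact set.
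\end{rem}

\subsection{}
Although $\partial \tN$ is far from simply connected, Lemma~\ref{l:cofinite} prevents any compact set from detecting this.

\begin{thm} \label{t:euclid}
$\tM$ is homeomorphic to $\R^n$.
\end{thm}

\begin{proof}
By Stallings~\cite{sta}, a contractible open PL manifold of dimension $n \geq 5$ is homeomorphic to $\R^n$ if it is simply connected at infinity. So let $C \subset \tM$ be compact. We must contract all sufficiently distant loops in $\tM - C$.

Apply Proposition~\ref{p:push} to $q(C) \cap Z^\circ$. For each copy of $\tN$ and each oriented edge $e$, choose an edge loop in the boundary of that copy representing the conjugacy class of $x_e$, and a disc in the copy which it bounds. We can arrange that these loops and discs form finitely many $G$-orbits. Call such a loop \emph{safe} if both its disc and its track under $\tilde h_t$ miss $C$. If $\lambda$ is safe, then $\tilde h_1 \lambda$ is null-homotopic in $\tM - C$. All but finitely many of the chosen loops are safe. By Lemma~\ref{l:cofinite} and~\eqref{e:vk}, the safe loops normally generate $\pi_1 E$.

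Since $(N, \partial N)$ is $1$-connected, every loop in $\tM$ can be moved to an edge loop $\gamma$ in $E$ by a homotopy with uniformly bounded tracks. If the loop is far enough from $C$, it is then homotopic to $\tilde h_1 \gamma$ in $\tM - C$. In the $2$-skeleton of $E$, the loop $\gamma$ is homotopic to a product of conjugates of safe loops. Applying $\tilde h_1$ carries this homotopy into $\tM - C$. Hence $\tilde h_1 \gamma$ is null-homotopic there.
\end{proof}

\section{The Obstruction}

\subsection{}
A thick subtree, on the other hand, does detect the group $R$.

\begin{prop} \label{p:wild}
If $H \leq F$ acts cocompactly on a thick subtree $T \subset \T$, then $H$ is wild in $G$.
\end{prop}

\begin{proof}
Take $\rho: R \to R_T$ from Lemma~\ref{l:rho}, and realize it by a map from $\J$ to a classifying space $BR_T$. We may send to the base point the tree $\T$, the loops $x_e$ for which $e$ does not end in $T$, and all $2$-cells whose boundaries involve only these loops. The remaining cells lie within bounded distance of $T$, so their union is $H$-bounded. Composing with $\kappa$ gives a map $\psi: \partial \tN \to BR_T$, which takes the complement of some closed $H$-bounded set $A \subset \partial \tN$ to the base point.

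Define $\Psi: \tM - A \to BR_T$ to be the base point on $\tN - A$, and to be $\psi r$ outside the interior of $\tN$, where $r$ is the retraction of Lemma~\ref{l:retract}. The two definitions agree on $\partial \tN - A$, so $\Psi$ is continuous.

Since $\rho$ is nontrivial, there is an edge loop $\lambda$ in $\partial \tN$ for which $\psi \lambda$ is essential. Let $A' \supset A$ be any $H$-bounded set. As $H$ consists of deck transformations of $q$, the set $q(A')$ has compact closure. Proposition~\ref{p:push} therefore gives a loop $\lambda' = \tilde h_1 \lambda$ which misses $A'$ and is homotopic to $\lambda$ in $E$. Then
$$\Psi \lambda' = \psi r \lambda' \simeq \psi r \lambda = \psi \lambda$$
is essential. So $\lambda'$ is not null-homotopic in $\tM - A$.
\end{proof}

\subsection{}
We can now answer the question of \S1.2.

\begin{thm} \label{t:main}
For every $n \geq 5$, there is a closed orientable PL $n$-manifold $M$ with the following properties.

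\textup{1.} Its universal cover is homeomorphic to $\R^n$.

\textup{2.} Its fundamental group is word-hyperbolic and special.

\textup{3.} No subgroup of finite index in $\pi_1 M$ maps onto $\Z$ with finitely presented kernel.

\noindent In particular, $M$ does not virtually fiber. For $n = 5$, it can be taken to be smooth.
\end{thm}

\begin{proof}
Let $M$ be the manifold of \S\ref{ss:close}. The first property is Theorem~\ref{t:euclid}. Suppose $G' \leq G$ has finite index and $\phi: G' \to \Z$ is surjective with finitely presented kernel. Lemma~\ref{l:count}, applied to the restriction of $\phi$ to $F \cap G'$, gives a finitely generated free group $H \leq F \cap \ker \phi$ acting cocompactly on a thick subtree. This subgroup is tame by Corollary~\ref{c:tame} and wild by Proposition~\ref{p:wild}. The contradiction proves the third property.

Both properties pass to finite covers. By Theorem~\ref{t:aos}, some finite cover is orientable and has special word-hyperbolic fundamental group. Finally, every PL $5$-manifold admits a smooth structure.
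\end{proof}

\begin{rem}
We do not claim that the Gromov boundary of $\pi_1 M$ is a sphere, or that $M$ has a Riemannian metric of negative curvature. The theorem therefore does not decide whether closed real hyperbolic $5$-manifolds virtually fiber. It shows that a proof must use more than word-hyperbolicity, specialness, and the topological type of the universal cover.
\end{rem}

\end{document}
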